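\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem*{smallremark}{Remark}
\newtheorem{claim}{Claim}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Brnr}{\operatorname{Br}_{\mathrm{nr}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Proj}{\operatorname{Proj}}
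\newcommand{\CH}{\operatorname{CH}}

\begin{document}
\title{Irrational $\Q$-homology threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $\Q$-homology $n$-fold is a smooth complex affine variety of dimension $n$ with the rational homology of a point. For $n=2$ all such varieties are rational, by a theorem of Gurjar, Pradeep and Shastri. We prove that this fails for $n=3$. Every smooth cubic threefold is birational to a $\Q$-homology threefold, and there are $\Q$-homology threefolds which are not stably rational. Both facts come from one construction. It gives each conic bundle $x^2-tz^2=f(t,y_1,\ldots,y_m)$ a smooth affine model whose homology and motive become those of a point after inverting $2$.
\end{abstract}

\maketitle

The ground field is $\C$ throughout.

\section{Main results}

Let $\Lambda$ be a commutative ring. A variety $X$ is \emph{$\Lambda$-acyclic} if it is connected and $H_i(X,\Lambda)=0$ for $i>0$. Following \cite{GKMMR}, we call a smooth affine $\Q$-acyclic variety of dimension $n$ a \emph{$\Q$-homology $n$-fold}. The question whether acyclicity forces rationality goes back to Van de Ven \cite{VdV}. Gurjar and Shastri \cite{GuSh} proved that smooth $\Z$-acyclic surfaces are rational. It turned out later that torsion plays no role here: by the work of Gurjar, Pradeep and Shastri \cite{PS,GPS,GP} every $\Q$-homology $2$-fold is rational. Their theorem even allows quotient singularities. Some restriction on singularities is necessary, as the affine cone over a curve of positive genus shows.

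In higher dimensions the question is usually stated for contractible varieties, see \cite[\S 2]{Za} and \cite[Question 8]{AO}. For threefolds the available results point towards a positive answer. Kaliman and Saveliev \cite{KS} proved rationality of smooth contractible affine threefolds with a non-trivial $\C_+$-action. Recently Liu and Roy \cite{LR} proved it for all Koras--Russell threefolds, and observed that the Artin--Mumford threefold has no contractible affine open subset. A smooth completion $\overline X$ of a $\Q$-homology threefold has $h^1(\mathcal O_{\overline X})=h^2(\mathcal O_{\overline X})=0$ (see \cite[\S 1]{GKMMR}), and we know of no earlier example of an irrational $\Q$-homology threefold. We show that the Gurjar--Pradeep--Shastri theorem does not extend to dimension three.

\begin{theorem}\label{thm:main1}\ 
\begin{enumerate}[(1)]
\item Every smooth cubic threefold is birational to a $\Q$-homology threefold. These $\Q$-homology threefolds are irrational, and non-isomorphic cubics give non-birational ones.
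\item For every $r\geq 1$ there is a unirational $\Q$-homology threefold whose unramified Brauer group contains $(\Z/2)^r$. In particular, it is not stably rational, and $\Q$-homology threefolds lie in infinitely many stable birational classes.
\end{enumerate}
\end{theorem}

This determines the dimensions in which $\Q$-acyclicity implies rationality.

\begin{corollary}\label{cor:main}
All $\Q$-homology $n$-folds are rational if and only if $n\leq 2$.
\end{corollary}

Both parts of \ref{thm:main1} are deduced from the next theorem, in which no condition is imposed on the function $f$.

\begin{theorem}\label{thm:main2}
Let $m\geq 0$ and let $f\in\C(t,y_1,\ldots,y_m)$ be nonzero. The conic bundle
$$x^2-tz^2=f(t,y_1,\ldots,y_m)$$
is birational to a smooth affine variety $X$ of dimension $m+2$ with the following properties:
\begin{enumerate}[(i)]
\item $X$ is unirational and has a twisted $\C^*$-fibration onto $\C^{m+1}$,
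\item $X$ is $\Z[\frac12]$-acyclic,
\item the Voevodsky motive of $X$ with coefficients in $\Z[\frac12]$ is the motive of a point. In particular, $\CH^i(X)\otimes\Z[\frac12]=0$ for $i>0$.
\end{enumerate}
\end{theorem}

The theorem applies to smooth cubic hypersurfaces of any dimension at least two (see \ref{prop:cubic}). An irrational example is given by explicit equations in \ref{ex:Fermat}. Our irrational examples have $2$-torsion in the first homology group (see \ref{rem:torsion}), so we do not decide Van de Ven's problem for \emph{contractible} threefolds. What we show about that problem is that, unlike for surfaces, a positive answer would have to use the prime $2$, even for unirational threefolds.

The idea of the proof is the following. For a suitable polynomial $f$, the fibers of the affine conic bundle $x^2-tz^2=f$ over the divisor $B=\{f=0\}$ are pairs of crossing lines. We blow up the locus of crossing points and delete the lines. Each cross is then replaced by a double fiber supported on $\C^*$. Such fibers do not affect homology with $2$ inverted, however complicated $B$ is. On the other hand, $B$ is still a part of the discriminant of the conic bundle, and this is the source of irrationality.

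The ingredients have classical counterparts. Twisted $\C^*$-fibrations, and the fact that multiple $\C^*$-fibers contribute only torsion, are familiar from the work of Fujita \cite{Fu} and of Miyanishi and Sugie \cite{MS} on surfaces. The operation above is an affine modification in the sense of Kaliman and Zaidenberg \cite{KZ}. Cyclic covers compatible with a $\C^*$-action were used to construct acyclic varieties by Kaliman \cite{Ka} and by Koras and Russell \cite{KR}. The obstructions to rationality are those of Clemens and Griffiths \cite{CG} and of Artin and Mumford \cite{AM}, the latter in the form given by Colliot-Th\'el\`ene and Ojanguren \cite{CTO}.

Section \ref{sec:prelim} collects what we need about double covers, conics and residues. In section \ref{sec:models} we bring $f$ to a normal form (\ref{prop:normal form}), construct $X$ (\ref{con:X}) and compute its homology and motive, which proves \ref{thm:main2}. In section \ref{sec:irrational} we choose $f$ in two ways and prove \ref{thm:main1}. Motives are needed only for \ref{thm:main2}(iii).

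\tableofcontents

\section{Preliminaries}\label{sec:prelim}

\subsection{Double covers}\label{ssec:covers}

From now on $\Lambda=\Z[\frac12]$. We write $H^*(Z)$ for the singular cohomology of $Z$ with coefficients in $\Lambda$. For smooth $Z$ we denote by $M(Z)$ its motive in Voevodsky's category of effective motives over $\C$ with coefficients in $\Lambda$, see \cite{MVW}. The functor $M$ is defined on finite correspondences, takes products to tensor products and satisfies $M(\C^k)=\Lambda$. For smooth $Z$ one has
$$\Hom(M(Z),\Lambda(1)[1])=\mathcal O(Z)^*\otimes\Lambda,\qquad \Hom(M(Z),\Lambda(i)[2i])=\CH^i(Z)\otimes\Lambda .$$
The point $1\in\C^*$ gives a splitting $M(\C^*)=\Lambda\oplus\Lambda(1)[1]$, and the projection onto the second summand corresponds to the coordinate function on $\C^*$. Hence the inversion of $\C^*$ acts on the two summands by $1$ and $-1$. It acts by the same signs on $H^0(\C^*)$ and $H^1(\C^*)$.

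By a \emph{double cover} we mean a finite morphism $p\colon Z\to W$ of degree two between smooth varieties. It may be ramified. If $\sigma$ is the covering involution then $W=Z/\sigma$. Since $2$ is invertible in $\Lambda$, the idempotent $\frac12(1+\sigma)$ cuts out direct summands $H^*(Z)^\sigma$ and $M(Z)^\sigma$, which we call the \emph{invariant parts}. We say that a morphism of smooth varieties is a \emph{$\Lambda$-equivalence} if it induces isomorphisms both on $H^*$ and on $M$.

\begin{lemma}\label{lem:cover}
Let $p\colon Z\to W$ be a double cover with involution $\sigma$.
\begin{enumerate}[(i)]
\item $p$ induces isomorphisms $H^*(W)\cong H^*(Z)^\sigma$ and $M(Z)^\sigma\cong M(W)$.
\item If $\C^*$ acts algebraically on $Z$ and $-1\in\C^*$ acts as $\sigma$, then $\sigma$ acts trivially on $H^*(Z)$ and on $M(Z)$. Consequently, $p$ is a $\Lambda$-equivalence.
\end{enumerate}
\end{lemma}

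\begin{proof}
(i) Since $p$ is finite, $H^*(Z)=H^*(W,p_*\Lambda)$. The invariant direct summand of the sheaf $p_*\Lambda$ is the constant sheaf $\Lambda$, which gives the first isomorphism. The transposed graph of $p$ is a finite correspondence $p^t$ with $p\circ p^t=2$ and $p^t\circ p=1+\sigma$, which gives the second.

(ii) A path from $1$ to $-1$ in $\C^*$ gives a homotopy between the identity and $\sigma$. The two morphisms $\Lambda\to M(\C^*)$ defined by the points $1$ and $-1$ differ by the class of $-1$ in $\Hom(\Lambda,\Lambda(1)[1])=\C^*\otimes\Lambda$. This class is killed by $2$, so it is zero. Tensoring the two morphisms with $M(Z)$ and composing with the action $M(\C^*)\otimes M(Z)\to M(Z)$ we get $M(\sigma)=1$. Now apply (i).
\end{proof}

\subsection{Conic bundles}\label{ssec:conics}

For $m\geq 0$ put $y=(y_1,\ldots,y_m)$, $R_m=\C[t,y]$ and $K_m=\C(t,y)$. For $f\in K_m^*$ the equation $x^2-tz^2=f$ defines a smooth, geometrically integral affine conic over $K_m$. We denote by $V_f$ any complex variety whose function field is the function field of this conic. It has dimension $m+2$. Let
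$$N_m=\{a^2-tc^2:\ a,c\in K_m,\ (a,c)\neq(0,0)\}$$
be the group of norms from $K_m(\sqrt t)^*$. It contains all squares and is preserved by the $\C(t)$-automorphisms of $K_m$. It also contains $\C(t)^*$, because $c^2-t$ is a norm for every $c\in\C$.

\begin{lemma}\label{lem:birational}
Let $f,b\in K_m^*$. If $\varphi(f)\in bN_m$ for some $\C(t)$-automorphism $\varphi$ of $K_m$, then $V_f$ and $V_b$ are birational.
\end{lemma}

\begin{proof}
Extending $\varphi$ so that it fixes $x$ and $z$ we identify the function fields of $V_f$ and $V_{\varphi(f)}$. If $\varphi(f)=b(a^2-tc^2)$ then multiplication of $x+z\sqrt t$ by $a+c\sqrt t$ is an isomorphism over $K_m$ from the conic defined by $b$ to the one defined by $\varphi(f)$.
\end{proof}

A \emph{$\C^*$-fibration} is a dominant morphism whose general fiber is isomorphic to $\C^*$. It is \emph{twisted} if the two points at infinity of the generic fiber are conjugate over the function field of the base.

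\subsection{Residues}\label{ssec:residues}

Let $K$ be a finitely generated extension of $\C$. By a \emph{valuation} of $K$ we mean a discrete valuation $v\colon K^*\to\Z$ which is surjective and trivial on $\C$. Its residue field is denoted by $\kappa(v)$. For $a,c\in K^*$ let $(a,c)\in\Br(K)[2]$ be the class of the quaternion algebra. This symbol is bimultiplicative. There is a residue homomorphism $\partial_v\colon\Br(K)[2]\to\kappa(v)^*/\kappa(v)^{*2}$, and since $-1$ is a square,
\begin{equation}\label{eq:residue}
\partial_v(a,c)=\text{the class of } a^{v(c)}c^{-v(a)}.
\end{equation}
For a variety $V$ the group $\Brnr(V)[2]$ is the intersection of the kernels of $\partial_v$ over all valuations of $\C(V)$. We use the following known facts.

\begin{enumerate}[(a)]
\item The group $\Brnr(V)[2]$ is the $2$-torsion subgroup of the Brauer group of any smooth projective model of $V$, so it is finite. It is a stable birational invariant and it vanishes if $V$ is stably rational (see \cite[\S 1]{CTO}).
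\item If $L$ is the function field of the conic $x^2-az^2=c$ over $K$, then the kernel of $\Br(K)\to\Br(L)$ is generated by $(a,c)$ (Witt, see \cite[Theorem 5.4.1]{GS}).
\end{enumerate}

\section{Acyclic models of conic bundles}\label{sec:models}

\subsection{A normal form}

\begin{definition}
A polynomial $b\in R_m$ is \emph{admissible} if $b\equiv 1 \pmod t$ and the subscheme $B=\{b=0\}$ of $\C^{m+1}$ is smooth. We allow $B$ to be disconnected or empty.
\end{definition}

\begin{proposition}\label{prop:normal form}
For every $f\in K_m^*$ there are a $\C(t)$-automorphism $\varphi$ of $K_m$ and an admissible $b\in R_m$, such that $\varphi(f)\in bN_m$.
\end{proposition}

\begin{proof}
We use induction on $m$. For $m=0$ we have $N_0=\C(t)^*$, so we can take $b=1$.

Let $m\geq 1$. Treat $f$ as a rational function of $y_m$ over $K_{m-1}$. After translating $y_m$ by a complex number we may assume that $y_m=0$ is neither a zero nor a pole of $f$. Then, up to a square, $f=ag$, where $a\in K_{m-1}^*$ and $g\in K_{m-1}[y_m]$ is a squarefree polynomial with $g(0)=1$. A $\C(t)$-automorphism of $K_{m-1}$, extended so that it fixes $y_m$, preserves these properties of $g$. So by induction we may assume that $a\in b'N_{m-1}$ for some admissible $b'\in R_{m-1}$.

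Since $g$ is squarefree, $g$ and $\partial g/\partial y_m$ generate the unit ideal of $K_{m-1}[y_m]$. Clearing denominators we find a nonzero $h\in R_{m-1}$, divisible by $tb'$, such that $g\in R_{m-1}[1/h][y_m]$ and such that $g$ and $\partial g/\partial y_m$ generate the unit ideal of this ring. Choose $e\geq 1$ with $h^{e-1}g\in R_m$ and apply the $K_{m-1}$-automorphism $y_m\mapsto h^ey_m$. It fixes $a$ and sends $g=1+\sum_{i\geq 1}g_iy_m^i$ to
$$G=1+\sum_{i\geq 1}g_ih^{ei}y_m^i\ \in\ 1+hR_m .$$
Thus the subscheme $\{G=0\}$ of $\C^{m+1}$ is contained in $\{h\neq 0\}$. There $G$ and $\partial G/\partial y_m$ have no common zero, so $\{G=0\}$ is smooth. The subscheme $\{b'=0\}$ of $\C^{m+1}$ is smooth too, and it is contained in $\{h=0\}$. Hence $b=b'G$ defines a disjoint union of two smooth subschemes. As $t$ divides $h$, we have $b\equiv1\pmod t$. So $b$ is admissible, and $aG\in bN_m$.
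\end{proof}

\subsection{Construction and properties}

\begin{construction}\label{con:X}
Let $b\in R_m$ be admissible. Put $q=\xi^2-t\zeta^2$ and
$$Q=\{(t,[\xi:\zeta])\in\C\times\PP^1:\ q\neq 0\}.$$
This is a principal open subset of $\Proj\C[t][\xi,\zeta]$, hence a smooth affine surface. Let
$$\mathcal L=\{(t,[\xi:\zeta],x,z)\in Q\times\C^2:\ x\zeta=z\xi\}$$
be the total space of the tautological line bundle over $Q$. Define $\wh X$ as the hypersurface in $\mathcal L\times\C^m$ given by
$$x^2-tz^2=b(t,y).$$
Over each of the charts $\xi=1$ and $\zeta=1$ of $Q$ we can write $(x,z)=\lambda\cdot(\xi,\zeta)$, where $\lambda$ is a coordinate on the fibers of $\mathcal L$. The equation becomes
\begin{equation}\label{eq:local}
\lambda^2q=b(t,y),
\end{equation}
and $q$ is invertible on the chart. The locus $t=0$ lies over the chart $\xi=1$, where $\lambda=x$. For $t=0$ we have $q=b=1$, so \eqref{eq:local} reads $x^2=1$. Therefore the scheme-theoretic fiber of $t\colon\wh X\to\C$ over $0$ is a disjoint union of two affine spaces
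$$E_\pm=\{t=0,\ x=\pm1\}\cong\C^{m+1}$$
with coordinates $(\zeta,y)$. We put
$$X=X_b=\wh X\setminus E_-,\qquad U=X\setminus E_+=\wh X\cap\{t\neq0\}.$$
\end{construction}

\begin{lemma}\label{lem:geometry}
$X$ is a smooth irreducible affine variety birational to $V_b$. The morphism $(t,y)\colon X\to\C^{m+1}$ is a surjective twisted $\C^*$-fibration. Its fibers are isomorphic to $\C$ over $\{t=0\}$, they are double fibers supported on $\C^*$ over $B$, and they are isomorphic to $\C^*$ elsewhere.
\end{lemma}

\begin{proof}
Consider the differential of $\lambda^2q-b$ at a point of $\wh X$. If $\lambda\neq 0$ then the derivative with respect to $\lambda$ is nonzero. If $\lambda=0$ then $b=0$ and the differential equals $-db$, which is nonzero because $B$ is smooth. So $\wh X$ is smooth of pure dimension $m+2$.

The set $\{\lambda=0\}=\wh X\cap\{b=0\}$ has dimension at most $m+1$, so its complement is dense. On the complement $(x,z)$ is nonzero and determines $[\xi:\zeta]$. This identifies the complement with the open subset $\{b\neq0\}$ of the irreducible hypersurface $x^2-tz^2=b$ in $\C^{m+3}$. Hence $\wh X$ is irreducible and birational to $V_b$.

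The variety $\wh X$ is closed in the affine variety $\mathcal L\times\C^m$, so it is affine. The complement of an effective Cartier divisor in an affine variety is affine, hence so is $X$.

The fiber over a point $(0,y)$ is a line in $E_+$. The fiber over a point of $B$ is given by $\lambda^2=0$, so it is supported on $\PP^1$ with the two zeros of $q$ removed. The remaining fibers are smooth affine conics with two points at infinity. For the generic fiber these points are $[x:z]=[\pm\sqrt t:1]$, and they are conjugate.
\end{proof}

\subsection{Homology and motive}

We keep the notation of \ref{con:X}. The following proposition is the main step. Note that its conclusion does not depend on $b$.

\begin{proposition}\label{prop:U}
The morphism $t\colon U\to\C^*$ is a $\Lambda$-equivalence. Moreover, $U$ has a rational double cover.
\end{proposition}

\begin{proof}
Let $\wt U\to U$ be the \'etale double cover defined by $w^2=t$, and let $\iota$ be its involution. After this base change $q=(\xi+w\zeta)(\xi-w\zeta)$ and both factors vanish nowhere. Put
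$$s=\frac{\xi+w\zeta}{\xi-w\zeta},\qquad \eta=x+wz .$$
The functions $(w,s)$ identify the pullback of $Q\cap\{t\neq 0\}$ with $\C^*\times\C^*$, and $\eta$ is a coordinate on the fibers of the pullback of $\mathcal L$. Since $x-wz=\eta/s$, we obtain
$$\wt U=\{(w,s,y,\eta)\in\C^*\times\C^*\times\C^m\times\C:\ \eta^2=s\,b(w^2,y)\},$$
$$\iota(w,s,y,\eta)=(-w,s^{-1},y,\eta s^{-1}).$$
The equation is linear in $s$, so $\wt U$ is irreducible and rational.

Put $T=\C^*\times\C^*\times\C^m$. The projection $p\colon\wt U\to T$ which forgets $\eta$ is a double cover with involution $\eta\mapsto-\eta$. The group $\C^*$ acts on $\wt U$ by
$$c\cdot(w,s,y,\eta)=(w,c^2s,y,c\eta),$$
and $c=-1$ acts as this involution. By \ref{lem:cover}(ii) $p$ is a $\Lambda$-equivalence.

We have $p\circ\iota=\iota_T\circ p$, where $\iota_T(w,s,y)=(-w,s^{-1},y)$. Denote the first two factors of $T$ by $\C^*_w$ and $\C^*_s$. Then
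$$H^*(T)=H^*(\C^*_w)\otimes\bigl(H^0(\C^*_s)\oplus H^1(\C^*_s)\bigr),\qquad M(T)=M(\C^*_w)\otimes\bigl(\Lambda\oplus\Lambda(1)[1]\bigr).$$
In both products the involution $w\mapsto -w$ acts trivially on the first factor, by \ref{lem:cover}(ii). The involution $s\mapsto s^{-1}$ acts on the two summands of the second factor by $1$ and $-1$. Hence the projection $T\to\C^*_w$ induces isomorphisms of the invariant parts, both for $H^*$ and for $M$. The same is then true for the equivariant morphism $w\colon\wt U\to\C^*_w$. The morphism of quotients induced by $w$ is $t\colon U\to\C^*$, so the proposition follows from \ref{lem:cover}(i).
\end{proof}

\begin{theorem}\label{thm:acyclic}
If $b$ is admissible then $X_b$ is $\Lambda$-acyclic and $M(X_b)=\Lambda$.
\end{theorem}

\begin{proof}
The scheme-theoretic fiber of $t\colon X\to\C$ over $0$ is the smooth divisor $E_+$. So $t$ is transversal to $0$ and the Thom class of $0\in\C$ pulls back to the Thom class of $E_+\subseteq X$. Since $E_+\cong\C^{m+1}$, the Thom isomorphism shows that
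$$t^*\colon H^*(\C,\C^*)\to H^*(X,U)$$
is an isomorphism. By \ref{prop:U} so is $t^*\colon H^*(\C^*)\to H^*(U)$. The five lemma gives $H^*(X)\cong H^*(\C)$. The integral homology of $X$ is finitely generated, so $X$ is $\Lambda$-acyclic by the universal coefficient theorem.

For motives we use the Gysin triangle, which is natural with respect to transversal morphisms of smooth closed pairs (see \cite[\S 1]{De}). Thus $t$ maps the triangle
$$M(U)\to M(X)\to M(E_+)(1)[2]\to M(U)[1]$$
to the triangle
$$M(\C^*)\to M(\C)\to\Lambda(1)[2]\to M(\C^*)[1].$$
The map is an isomorphism on the first term by \ref{prop:U}, and on the third term because $E_+$ is an affine space. Hence $M(X)\cong M(\C)=\Lambda$.
\end{proof}

\begin{proof}[Proof of \ref{thm:main2}]
By \ref{prop:normal form} and \ref{lem:birational} $V_f$ is birational to $V_b$ for some admissible $b$. Take $X=X_b$. By \ref{lem:geometry} it is smooth, affine and birational to $V_b$. Part (i) follows from \ref{lem:geometry} and \ref{prop:U}, and parts (ii) and (iii) from \ref{thm:acyclic}.
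\end{proof}

\begin{remark}\label{rem:torsion}
If $b=1$ then $X_b$ is rational. Suppose $b\neq1$. Then $b$ is non-constant and squarefree, so it is not a square in $K_m$. It is not a square in $\C(X)$ either, because $K_m$ is algebraically closed in the function field of a smooth conic. By \eqref{eq:local} $b$ is locally a unit times a square. Therefore $\sqrt b$ defines a connected \'etale double cover of $X$, and the finite group $H_1(X,\Z)$ has even order.
\end{remark}

\section{Irrational examples}\label{sec:irrational}

\subsection{Cubic hypersurfaces}

We project a cubic from a line of the second type in the sense of \cite{CG}. For completeness we include a proof that such a line exists.

\begin{proposition}\label{prop:cubic}
A smooth cubic hypersurface $V\subseteq\PP^{n+1}$ of dimension $n\geq2$ is birational to $V_f$ for some $f\in K_{n-2}^*$. Hence it is birational to a smooth affine $\Lambda$-acyclic variety.
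\end{proposition}

\begin{proof}
Let $F$ be an equation of $V$ and let $\Phi$ be the symmetric trilinear form on $\C^{n+2}$ with $\Phi(u,u,u)=F(u)$. Smoothness of $V$ means that the linear form $\Phi(u,u,\cdot)$ is nonzero for every $u\neq 0$.

The condition $\Phi(e_0,e_1,\cdot)=0$ on a point $([e_0],[e_1])\in V\times V$ consists of $n+2$ equations of bidegree $(1,1)$. These are linear equations in the Segre embedding, and $\dim V\times V=2n\geq n+2$, so they have a solution. By smoothness $e_0$ and $e_1$ are not proportional. The linear forms $l_i=\Phi(e_i,e_i,\cdot)$, $i=0,1$, vanish on $e_0$ and on $e_1$. They are linearly independent, because for $u=c_0e_0+c_1e_1\neq0$ we have
$$c_0^2l_0+c_1^2l_1=\Phi(u,u,\cdot)\neq0 .$$
Extend $e_0,e_1$ to a basis, such that the corresponding coordinates $x_0,\ldots,x_{n+1}$ satisfy $x_2=3l_0$ and $x_3=3l_1$. Then
$$F=x_0^2x_2+x_1^2x_3+2x_0g_0+2x_1g_1+c,$$
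where $g_0,g_1$ are quadratic forms and $c$ is a cubic form in $x_2,\ldots,x_{n+1}$.

On the open subset $\{x_2x_3\neq0\}$ put $x_2=1$, $x_3=-t$ and $x_{j+3}=y_j$ for $1\leq j\leq n-2$. In the coordinates $x=x_0+g_0$ and $z=x_1-g_1/t$ the equation of $V$ is
$$x^2-tz^2=g_0^2-\frac{g_1^2}{t}-c .$$
The right hand side is an element $f\in K_{n-2}$. It is nonzero, since otherwise $V$ would be singular along $x=z=0$. The last assertion follows from \ref{thm:main2}.
\end{proof}

\begin{example}\label{ex:Fermat}
The form $x_2(x_0^2-x_2^2)+x_3(x_1^2-x_3^2)-x_4^3$ defines the Fermat cubic threefold, because a binary cubic with distinct roots is a sum of two cubes. Here $f=1-t^3+y^3$. The substitution $y\mapsto ty$ turns $f$ into
$$b=1+t^3(y^3-1).$$
This polynomial is admissible, as $t\,\partial b/\partial t=-3$ on $B$. The functions $t$, $u_1=\xi\zeta/q$ and $u_2=\zeta^2/q$ embed $Q$ in $\C^3$, and we have $\xi^2/q=1+tu_2$. So $\wh X$ is the subvariety of $\C^6$ given by
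\begin{gather*}
u_1^2=u_2(1+tu_2),\qquad xu_1=z(1+tu_2),\qquad xu_2=zu_1,\\
x^2-tz^2=1+t^3(y^3-1).
\end{gather*}
Removing the plane $\{t=0,\ x=-1\}$ we get a $\Q$-homology threefold birational to the Fermat cubic.
\end{example}

\subsection{Unramified Brauer classes}

Take $m=1$ and write $K=K_1=\C(t,y)$. Fix $r\geq 1$ and put
$$\theta=\frac{t}{t^2+1},\qquad b_j=(y-j)^2-\theta\quad(0\leq j\leq r),\qquad f=b_0b_1\cdots b_r .$$
The next proof follows the method of \cite{AM} and \cite{CTO}.

\begin{proposition}\label{prop:Brauer}
For this $f$ the group $\Brnr(V_f)[2]$ contains $(\Z/2)^r$.
\end{proposition}

\begin{proof}
Put $\alpha_j=(t,b_j)\in\Br(K)[2]$. Since $\theta$ is not a square in $\C(t)$, the $b_j$ are distinct monic irreducible polynomials in $\C(t)[y]$.

\begin{claim}\label{cl:independent}
The classes $\alpha_0,\ldots,\alpha_r$ are linearly independent over $\Z/2$.
\end{claim}

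Let $v_j$ be the valuation of $K$ defined by $b_j\in\C(t)[y]$. Its residue field is $\C(t)(\sqrt\theta)$. By \eqref{eq:residue} $\partial_{v_j}\alpha_k$ is trivial for $k\neq j$ and is the class of $t$ for $k=j$. Neither $t$ nor $t\theta=t^2/(t^2+1)$ is a square in $\C(t)$, so $t$ is not a square in $\C(t)(\sqrt\theta)$. The claim follows.

\begin{claim}\label{cl:at most one}
For every valuation $v$ of $K$ at most one of the residues $\partial_v\alpha_j$ is non-trivial.
\end{claim}

Suppose $v(t)\neq0$. Then $v(\theta)=|v(t)|>0$. The inequality $v(y-j)>0$ holds for at most one $j$. For every other $j$ we have
$$b_j=(y-j)^2\Bigl(1-\frac{\theta}{(y-j)^2}\Bigr),$$
and the second factor is a unit with residue $1$. So $\partial_v\alpha_j$ is trivial by \eqref{eq:residue}.

Suppose $v(t)=0$ and let $\bar t\in\kappa(v)^*$ be the residue of $t$. Then $\partial_v\alpha_j$ is the class of $\bar t^{\,v(b_j)}$. If $\bar t\in\C$ then $\bar t$ is a square and all these classes are trivial. Otherwise $\bar t$ is transcendental over $\C$, so $v$ is trivial on $\C(t)$. Then either $v$ is defined by an irreducible polynomial in $\C(t)[y]$ or $v=-\deg_y$. In both cases $v(b_j)$ is odd for at most one $j$. This proves the claim.

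\medskip
Let $L=\C(V_f)$ and let $\beta_j\in\Br(L)$ be the image of $\alpha_j$. By fact (b) in section \ref{ssec:residues} the kernel of $\Br(K)\to\Br(L)$ is generated by $(t,f)=\alpha_0+\ldots+\alpha_r$. So $\beta_0+\ldots+\beta_r=0$, and by Claim \ref{cl:independent} the $\beta_j$ generate a group isomorphic to $(\Z/2)^r$.

Let $v'$ be a valuation of $L$. If it is trivial on $K$ then all $\partial_{v'}\beta_j$ are trivial by \eqref{eq:residue}. Otherwise $v'|_K=ev$ for a valuation $v$ of $K$ and some $e\geq1$. Then \eqref{eq:residue} shows that $\partial_{v'}\beta_j$ is the $e$-th power of the image of $\partial_v\alpha_j$. By Claim \ref{cl:at most one} at most one of the classes $\partial_{v'}\beta_j$ is non-trivial. Their product is trivial, hence so is each of them. Thus all $\beta_j$ belong to $\Brnr(V_f)[2]$.
\end{proof}

\begin{smallremark}
For any smooth model $V$ of this $V_f$ the group $\Brnr(V_f)[2]$ is contained in $\Br(V)[2]$, which is a quotient of $H^2(V,\Z/2)$ by the Kummer sequence. So no smooth model is $\Z/2$-acyclic, and the ring $\Z[\frac12]$ in \ref{thm:main2}(ii) cannot be replaced by $\Z$.
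\end{smallremark}

\begin{proof}[Proof of \ref{thm:main1} and \ref{cor:main}]
A $\Lambda$-acyclic variety is $\Q$-acyclic, so by \ref{prop:cubic} every smooth cubic threefold is birational to a $\Q$-homology threefold. By \cite{CG} the intermediate Jacobian of a smooth cubic threefold is an indecomposable principally polarized abelian variety, it is not the Jacobian of a curve, and it determines the cubic. Moreover, the product of those indecomposable factors of the intermediate Jacobian which are not Jacobians of curves is a birational invariant. Hence smooth cubic threefolds are irrational, and two of them are birational only if they are isomorphic. This gives \ref{thm:main1}(1).

Applying \ref{thm:main2} to the function $f$ of \ref{prop:Brauer} we get a unirational $\Q$-homology threefold $X$ with $(\Z/2)^r\subseteq\Brnr(X)[2]$. By fact (a) in section \ref{ssec:residues} $X$ is not stably rational, and as $r$ grows we meet infinitely many stable birational classes. This gives \ref{thm:main1}(2).

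For $n\geq3$ the product $X\times\C^{n-3}$ is an irrational $\Q$-homology $n$-fold. The only $\Q$-homology $1$-fold is $\C$, and $\Q$-homology $2$-folds are rational by \cite{PS,GPS,GP}. This gives \ref{cor:main}.
\end{proof}

\begin{smallremark}
Tschinkel and Zhang \cite{TZ} have recently found smooth cubic threefolds which are stably rational. Together with \ref{thm:main1}(1) their result gives $\Q$-homology threefolds which are stably rational but not rational.
\end{smallremark}

\end{document}
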